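\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\jc}{jc}
\DeclareMathOperator{\id}{id}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\TO}{\mathcal{L}}
\newcommand{\hyp}{\mathrm{h}}
\newcommand{\prim}{\mathrm{p}}

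\usepackage[colorlinks,breaklinks]{hyperref}

\begin{document}

\title[Continuation of twisted Selberg zeta functions]{A short proof of the meromorphic continuation of Selberg zeta functions with non-unitary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedosova and Pohl proved that the Selberg zeta function of a geometrically finite Fuchsian group, twisted by a representation with non-expanding cusp monodromy, converges on a half-plane, and that it continues meromorphically if the group admits a strict transfer operator approach. We give short proofs of both theorems, including the continuation of the transfer operators. One contour integral replaces the analysis of the Lerch transcendent and its derivatives. It also lowers the bound on the orders of the poles from quadratic to linear in the sizes of the Jordan blocks.
\end{abstract}
\maketitle

\section{Introduction}

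Consider a geometrically finite Fuchsian group $\Gamma$ and a representation $\chi\colon\Gamma\to\GL(V)$ on a finite-dimensional complex vector space. Their Selberg zeta function is
\begin{equation}\label{eq:szf}
 Z_{\Gamma,\chi}(s)=\prod_{[g]\in[\Gamma]_\prim}\prod_{k=0}^\infty\det\left(1-\chi(g)N(g)^{-(s+k)}\right),
\end{equation}
where $[\Gamma]_\prim$ is the set of primitive hyperbolic conjugacy classes and $N(g)$ is the norm of~$g$. Following Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ}, one says that $\chi$ has \emph{non-expanding cusp monodromy} if the spectrum of $\chi(p)$ lies on the unit circle whenever $p\in\Gamma$ is parabolic. For such twists Fedosova and Pohl \cite{FP} established the following two results.

\begin{mainthm}\label{thmA}
If $\chi$ has non-expanding cusp monodromy, then \eqref{eq:szf} converges on a right half-plane to a holomorphic function without zeros.
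\end{mainthm}

\begin{mainthm}\label{thmB}
If, in addition, $\Gamma$ admits a strict transfer operator approach, then $Z_{\Gamma,\chi}$ has a meromorphic continuation to $\C$. Its poles lie in $\frac12(d_1-\N_0)$, where $d_1$ is the largest size of a Jordan block with eigenvalue $1$ among the $\chi(p)$, $p\in\Gamma$ parabolic.
\end{mainthm}

The main theorem of their article, \cite[Theorem~4.2]{FP}, is a strong version of Theorem~\ref{thmB}. It identifies $Z_{\Gamma,\chi}(s)$ with the Fredholm determinant of a transfer operator $\TO_s$, continues the family $\TO_s$ itself, and bounds the ranks of its residues and the orders of the poles of $Z_{\Gamma,\chi}$. In this note we give simpler proofs of Theorem~\ref{thmA} and of this strong version, which is Theorem~\ref{thm:strong} below.

Pohl and Wabnitz \cite{PW} have since constructed strict transfer operator approaches for a large class of groups. Doll and Pohl \cite{DP} obtained the continuation in infinite area by spectral methods, for unitary twists. For non-unitary twists the recent survey \cite{Pohl_survey} refers to the proof in \cite{FP}, and we know of no other proof in this generality.

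The difficulty in Theorem~\ref{thmB} lies in the infinite series over the powers of a parabolic element $p$ that occur in $\TO_s$. Extending the method of Mayer \cite{Mayer} and Pohl \cite{Pohl_rep}, Fedosova and Pohl treat these series entry by entry in a Jordan basis. They subtract Taylor polynomials of increasing degree to reach larger and larger half-planes, and express the subtracted parts through derivatives of the Lerch transcendent, which are then continued separately by Mellin transforms.

We instead let the exponent of $p$ become complex. Apart from finitely many terms and a factor that is entire in $s$, each series has the form
\[
 \sum_{n>\nu}F(n+\tau)=i\int_{\R}\frac{F(\nu+\tau+it)}{1+e^{-2\pi t}}\,dt,
\]
where $\nu$ is a half-integer, $\tau$ is a coordinate in which $p$ is a translation, and the equality is the residue theorem. On the generalized eigenspaces of $\chi(p)$ with eigenvalue different from $1$, the integral converges for \emph{every} $s\in\C$. For the eigenvalue $1$, it differs from an entire function of $s$ by a single explicit vector that does not depend on~$\tau$. This gives the continuation, the location of the poles and the rank of the residues in one step, without special functions. A Jordan block of size $d$ contributes $d$ to the resulting bounds, compared with $\binom{d+1}2$ in \cite{FP}.

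The summation formula is Lindel\"of's version \cite{Lindelof} of the Abel--Plana formula, a classical means of continuing Dirichlet series. Analytic dependence on the parabolic exponent was used, together with Euler--Maclaurin summation, by Wormell \cite{Wormell} and by Vytnova and Wormell \cite{VW} to evaluate transfer operators numerically. Complex powers of the monodromy are familiar from the Deligne extension, see \cite[Section~2.2]{EKMZ}.

Theorem~\ref{thmA} rests on an exponential bound for $\|\chi(g)\|$. In \cite{FP} it is derived from the block length estimates of Eichler and of Knopp and Sheingorn and from an analysis of cusp excursions. Related bounds appear in \cite{EKMZ}, in the work of Canary, Zhang and Zimmer \cite{CZZ}, and, for relatively hyperbolic groups, in that of Zhu and Zimmer \cite[Section~5]{ZZ}. We obtain it directly from the subdivision argument of the \v{S}varc--Milnor lemma \cite{Milnor}.

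The passage from transfer operators to zeta functions is the classical one of Ruelle \cite{Ruelle}, Fried \cite{Fried} and Mayer \cite{Mayer}, as it is in \cite{FP}. From \cite{FP} we use only definitions. The results that we quote are basic facts on Fuchsian groups, Grothendieck's Fredholm theory and Ruelle's trace formula for a single contraction.

\section{Preliminaries}

\subsection{Fuchsian groups}
Let $d_\h$ be the distance on the hyperbolic plane $\h$. A hyperbolic element $h\in\Gamma$ with translation length $\ell(h)$ has norm $N(h)=e^{\ell(h)}$, and its multiplier at its attracting fixed point is $N(h)^{-1}$. It can be written uniquely as $h=g^{m(h)}$ with $g\in\Gamma$ primitive and $m(h)\in\N=\{1,2,\ldots\}$. Let $[\Gamma]_\hyp$ be the set of hyperbolic conjugacy classes. We use the classical fact that
\begin{equation}\label{eq:untwisted}
 \sum_{[h]\in[\Gamma]_\hyp}\frac{N(h)^{-\beta}}{1-N(h)^{-1}}<\infty\qquad\text{for $\beta>1$.}
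\end{equation}

\subsection{Representations}\label{sec:rep}
From now on $\chi$ has non-expanding cusp monodromy. We fix a norm on $V$, use operator norms throughout, and write $X\ll X'$ if $X$ is at most a constant times $X'$. Let $d_0$ be the largest size of a Jordan block among the $\chi(p)$, $p\in\Gamma$ parabolic, and let $d_1\le d_0$ be as in Theorem~\ref{thmB}. A maximum over the empty set is $0$.

For $p$ parabolic and $0\le\theta<2\pi$, let $V_{p,\theta}$ be the generalized eigenspace of $\chi(p)$ for $e^{i\theta}$. By hypothesis, $V=\bigoplus_\theta V_{p,\theta}$. On $V_{p,\theta}$ we have $\chi(p)=e^{i\theta}e^Y$, where $Y^{d_0}=0$, and even $Y^{d_1}=0$ if $\theta=0$. For $v\in\C$ we set $\chi(p)^v\coloneqq e^{i\theta v}e^{vY}$ on this space. Since $e^{vY}$ is a polynomial in $v$,
\begin{equation}\label{eq:power}
 \big\|\chi(p)^v|_{V_{p,\theta}}\big\|\ll_p(1+|v|)^{d_0-1}e^{-\theta\Ima v}.
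\end{equation}

\subsection{Nuclear operators}\label{sec:nuc}
For a bounded open set $\mc E\subseteq\C$, let $\mc B(\mc E;V)$ be the Banach space of continuous maps $\overline{\mc E}\to V$ that are holomorphic on $\mc E$, with the supremum norm. By Cauchy's estimates, a locally bounded family of operators $T_s$ into $\mc B(\mc E;V)$ is holomorphic in operator norm as soon as all functions $s\mapsto T_sf(z)$ are holomorphic.

An operator between Banach spaces is \emph{nuclear of order $0$} if, for each $q\in(0,1]$, it is a sum of operators $T_k$ of rank at most one with $\sum\|T_k\|^q<\infty$. This property is preserved by sums and by composition with bounded operators. The following facts are standard. For (N1)--(N3) see \cite{Gro55,Gro56}, and for (N4) see \cite{Ruelle}.

\begin{enumerate}[(N1)]
\item An endomorphism $L$ that is nuclear of order $0$ has summable eigenvalues $\mu_k$, and $\Tr L=\sum\mu_k$, $\det(1-L)=\prod(1-\mu_k)$. The determinant is multiplicative. The entire function $\det(1-\zeta L)$ equals $\exp(-\sum_{n\ge1}\frac{\zeta^n}{n}\Tr L^n)$ for small $|\zeta|$.
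\item Let $\mc R\colon\mc B\to\mc B'$ be nuclear of order $0$. On the space of bounded operators $M\colon\mc B'\to\mc B$, the function $\Tr(M\mc R)$ is linear and continuous, and $\det(1-M\mc R)$ is holomorphic.
\item If $\mc D$ is open and $\overline{\mc D}\subseteq\mc E$, then the restriction $\mc B(\mc E;V)\to\mc B(\mc D;V)$ is nuclear of order $0$. (It factors through the nuclear space of all holomorphic maps $\mc E\to V$.)
\item Let $\mc E$ be connected, let $\varphi$ be holomorphic near $\overline{\mc E}$ with $\varphi(\overline{\mc E})\subseteq\mc E$, and let $\psi\in\mc B(\mc E;\C)$, $U\in\End(V)$. Then $\varphi$ has a unique fixed point $z_0\in\mc E$, it satisfies $|\varphi'(z_0)|<1$, and the operator $f\mapsto\psi\cdot U(f\circ\varphi)$ on $\mc B(\mc E;V)$ has trace $\psi(z_0)\tr U/(1-\varphi'(z_0))$. (Triangularizing $U$ reduces this to the scalar case.)
\end{enumerate}

\section{Convergence of the twisted Euler product}\label{sec:conv}

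In this section no transfer operator approach is assumed. We prove Theorem~\ref{thmA} in the following form.

\begin{thm}\label{thm:conv}
There is $c\ge0$ such that \eqref{eq:szf} converges absolutely and locally uniformly for $\Rea s>c+1$. On this half-plane,
\begin{equation}\label{eq:log}
 Z_{\Gamma,\chi}(s)=\exp\bigg(-\sum_{[h]\in[\Gamma]_\hyp}\frac{1}{m(h)}\,\frac{N(h)^{-s}\tr\chi(h)}{1-N(h)^{-1}}\bigg)
\end{equation}
with an absolutely convergent series.
\end{thm}

The constant $c$ is provided by the next proposition.

\begin{prop}\label{prop:growth}
There is $c\ge0$ such that every class in $[\Gamma]_\hyp$ has a representative $h$ with $\|\chi(h)\|\ll N(h)^c$, uniformly over all classes.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:growth}}
If $\Gamma$ is elementary, its hyperbolic elements are powers of a single element, and the claim is clear. Otherwise let $\mc C\subseteq\h$ be the convex hull of the limit set, fix $o\in\mc C$, and write $|g|\coloneqq d_\h(o,g.o)$.

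By geometric finiteness, $\Gamma\backslash\mc C$ is the union of a compact set and finitely many arbitrarily small cusp neighborhoods \cite{Beardon,Bowditch}. Thus there are finitely many parabolic elements $p_j\in\Gamma$, possibly none, and open horoballs $H_j$ at their fixed points, with the following properties. Distinct horoballs $\gamma.H_j$, $\gamma\in\Gamma$, have distance greater than $1$. None of them contains $o$. The group $\Gamma$ acts cocompactly on the complement $\mc C_0$ of their union in $\mc C$.

Choose $\rho$ such that every point of $\mc C_0$ is within distance $\rho$ of $\Gamma.o$, and every point of the horocycle $\partial H_j$ is within distance $\rho$ of $\langle p_j\rangle.o$. The set $S\coloneqq\{u\in\Gamma\mid|u|\le2\rho+1\}$ is finite. As $p_j$ is conjugate to a translation, $|n|\ll e^{|p_j^n|/2}$ for $n\in\Z$. Hence \eqref{eq:power} gives $C\ge1$ with
\begin{equation}\label{eq:letters}
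 \|\chi(u)\|\le Ce^{d_0|u|}\qquad\text{for all $u\in S\cup\bigcup\nolimits_jS\langle p_j\rangle S$.}
\end{equation}

Let $g\in\Gamma$. Cut the geodesic segment from $o$ to $g.o$ into at most $|g|+1$ pieces of length at most $1$, and erase the division points that lie in a horoball. Call the remaining points $o=z_0,\ldots,z_k=g.o$, in this order. They lie in $\mc C_0$, so there are $g_l\in\Gamma$ with $d_\h(z_l,g_l.o)\le\rho$, $g_0=\id$ and $g_k=g$. Then $g=u_1\cdots u_k$, where
\[
 u_l\coloneqq g_{l-1}^{-1}g_l,\qquad|u_l|\le d_\h(z_{l-1},z_l)+2\rho.
\]
If nothing was erased between $z_{l-1}$ and $z_l$, then $u_l\in S$. Otherwise the points erased between them lie in a single horoball $\gamma.H_j$, and both $z_{l-1}$ and $z_l$ are within distance $1$ of its boundary. Then $g_{l-1},g_l\in\gamma\langle p_j\rangle S$, and so $u_l\in S\langle p_j\rangle S$. In both cases \eqref{eq:letters} applies. Since $k\le|g|+1$,
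\[
 \|\chi(g)\|\le C^ke^{d_0(|g|+2\rho k)}\le e^{c(|g|+1)},\qquad c\coloneqq\log C+d_0(1+2\rho).
\]

Finally, the axis of a hyperbolic element lies in $\mc C$ and is not contained in a horoball, so it meets $\mc C_0$. Therefore each hyperbolic class has a representative $h$ whose axis passes within $\rho$ of $o$. It satisfies $|h|\le\ell(h)+2\rho$, and the claim follows.\qed

\subsection{Proof of Theorem~\ref{thm:conv}}
Let $h$ be hyperbolic and let $\mu$ be an eigenvalue of $\chi(h)$. Proposition~\ref{prop:growth} for the classes $[h^n]$ gives $|\mu|^n\ll N(h)^{cn}$ for all $n\in\N$, so $|\mu|\le N(h)^c$. For $\Rea s>c+1$, factor each determinant in \eqref{eq:szf} into the terms $1-\mu N(g)^{-(s+k)}$ and expand their logarithms. The resulting series is dominated by $\dim V$ times \eqref{eq:untwisted} with $\beta=\Rea s-c$. Summing it over $\mu$ and $k$ gives \eqref{eq:log}.\qed

\section{Meromorphic continuation}\label{sec:mero}

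We first recall the setting of \cite[Sections~4.2--4.3]{FP} and state the strong version of Theorem~\ref{thmB}. Its parts are proved in Sections~\ref{sec:nuclear}--\ref{sec:end}.

\subsection{Strict transfer operator approaches}\label{sec:stoa}
Such an approach is given by a \emph{structure tuple}. It consists of a finite set $A$, intervals $(I_a)_{a\in A}$, and, for $a,b\in A$, a finite set $C_{a,b}\subseteq\Gamma$, a finite set $P_{a,b}\subseteq\Gamma$ of parabolic elements, and elements $g_p\in\Gamma$ for $p\in P_{a,b}$. These data are subject to \cite[Properties~1--5]{FP}.

We view the tuple as a labeled directed graph with vertex set $A$. From $a$ to $b$ there is one edge with label $g$ for each $g\in C_{a,b}$, and one edge with label $g_pp^n$ for each $(p,n)\in P_{a,b}\times\N$. A \emph{path} is a nonempty finite sequence of consecutive edges, and its label is the product of their labels from left to right. It is \emph{closed} if it ends at its initial vertex. Only the following parts of the definition are needed.

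\begin{enumerate}[(S1)]
\item Every closed path has a hyperbolic label. For each $[h]\in[\Gamma]_\hyp$, the closed paths with label in $[h]$ have a common length $w(h)\in\N$, and there are exactly $w(h)/m(h)$ of them.
\item There are bounded, connected, simply connected open sets $\mc E_a\subseteq\C$ with $\Rea\overline{\mc E}_a\subseteq\overline{\mc E}_a$, and compact sets $K_a\subseteq\mc E_a$, such that $\gamma^{-1}.\overline{\mc E}_a\subseteq K_b$ whenever $\gamma$ labels an edge from $a$ to $b$. For $p\in P_{a,b}$, the fixed point of $p$ is not in $g_p^{-1}.\overline{\mc E}_a$.
\end{enumerate}

\begin{remark}
Condition (S2) comes from Property~5, with the normalizations that are in force throughout \cite{FP}. Property~1 makes the edges into the branches of a dynamical system on the intervals. Condition (S1) comes from Properties~2--4, which count the periodic branches of its iterates. In \cite{FP} these branches are recorded by their labels, and the trace computation in \cite[Proposition~4.5]{FP} counts each closed path once. We have made this reading explicit. It is the necessary one, since doubling the graph preserves the set of labels but squares the Fredholm determinant.
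\end{remark}

\subsection{Transfer operators}
Complex powers of numbers are taken with the principal logarithm. Suppose that an element of $\PSL_2(\R)$ has no pole on $\overline{\mc E}_a$, and let $(\xi z+\eta)^{-2}$ be its derivative. For $z\in\overline{\mc E}_a$ we have $\Rea z\in\overline{\mc E}_a$ and thus $\Rea(\xi z+\eta)\ne0$. So the derivative avoids $(-\infty,0]$, and its logarithm belongs to $\mc B(\mc E_a;\C)$.

Choose nonempty open sets $\mc D_a\supseteq K_a$ with $\overline{\mc D}_a\subseteq\mc E_a$, and put
\[
 \mc B\coloneqq\bigoplus_{a\in A}\mc B(\mc E_a;V),\qquad\mc B'\coloneqq\bigoplus_{a\in A}\mc B(\mc D_a;V).
\]
The space $\mc B$ is called $\mc B(I;V)$ in \cite{FP}. By (N3), the restriction $\mc R\colon\mc B\to\mc B'$ is nuclear of order $0$. For an edge $e$ from $a$ to $b$ with label $\gamma$, the formula
\[
 \alpha_s(\gamma)f(z)\coloneqq\big((\gamma^{-1})'(z)\big)^s\chi(\gamma)f(\gamma^{-1}.z)
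\]
defines an entire family of bounded operators $\mc B(\mc D_b;V)\to\mc B(\mc E_a;V)$. Extend it by zero on the other summands to $M_{s,e}\colon\mc B'\to\mc B$. The \emph{transfer operator} of the structure tuple is, at first formally,
\[
 \TO_s\coloneqq M_s\mc R,\qquad M_s\coloneqq\sum_eM_{s,e}.
\]
Its $(a,b)$-entry is thus $\sum_{g\in C_{a,b}}\alpha_s(g)+\sum_{p\in P_{a,b}}\sum_{n\in\N}\alpha_s(g_pp^n)$.

\subsection{Statement of the strong version of Theorem~\ref{thmB}}
Let $\jc(p)$ list, with multiplicities, the sizes of the Jordan blocks of $\chi(p)$ with eigenvalue $1$, and set
\[
 r\coloneqq\sum_{a,b\in A}\sum_{p\in P_{a,b}}\dim V_{p,0}=\sum_{a,b\in A}\sum_{p\in P_{a,b}}\sum_{d\in\jc(p)}d.
\]

\begin{thm}\label{thm:strong}
Let $\Gamma$ be a geometrically finite Fuchsian group with a structure tuple, and let $\chi$ have non-expanding cusp monodromy.
\begin{enumerate}[{\rm (i)}]
\item\label{si} For $\Rea s>d_0/2$, the operator $\TO_s$ on $\mc B$ is well-defined, bounded, and nuclear of order $0$.
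\item\label{sii} The family $\TO_s$ continues meromorphically to $\C$ in operator norm, and its values are nuclear of order $0$. Its poles are simple and lie in $\frac12(d_1-\N_0)$. Each residue has rank at most $r$.
\item\label{siii} If $\Rea s$ is sufficiently large, then $Z_{\Gamma,\chi}(s)=\det(1-\TO_s)$.
\item\label{siv} The function $Z_{\Gamma,\chi}$ continues meromorphically to $\C$. Its poles lie in $\frac12(d_1-\N_0)$ and have order at most $r$.
\end{enumerate}
\end{thm}

Since $d\le\binom{d+1}2$, this implies \cite[Theorem~4.2]{FP}.

\subsection{The parabolic series and nuclearity}\label{sec:nuclear}
Fix $a,b\in A$ and $p\in P_{a,b}$. The fixed point $x$ of $p$ is the limit of $p^{-n}g_p^{-1}.z\in K_b$ for any $z\in\mc E_a$, so $x\in\R\cap\mc D_b$. Choose $\kappa\in\R\smallsetminus\{0\}$ such that $\sigma(v)\coloneqq x+\kappa/v$ satisfies $p^{-1}.\sigma(v)=\sigma(v+1)$. By (S2), the function
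\[
 \tau=\tau(z)\coloneqq\sigma^{-1}(g_p^{-1}.z)=\frac{\kappa}{g_p^{-1}.z-x}
\]
has no pole on $\overline{\mc E}_a$. Note that the map $-\kappa\tau$ belongs to $\PSL_2(\R)$. Fix $\nu\in\frac12+\N$ so large that $|\tau|\le\nu/2$ on $\overline{\mc E}_a$ and $\sigma(v)\in\mc D_b$ for $|v|\ge\nu/4$.

The space $\mc B(\mc D_b;V)$ is the direct sum of the finitely many nonzero spaces $\mc B(\mc D_b;V_{p,\theta})$, so we may study the series $\sum_n\alpha_s(g_pp^n)$ on one of them. For $f\in\mc B(\mc D_b;V_{p,\theta})$ put
\[
 F(v)\coloneqq v^{-2s}\chi(p)^vf(\sigma(v)),\qquad J_s(z)\coloneqq\big(-\kappa\tau'(z)\big)^s\chi(g_p)\chi(p)^{-\tau(z)}.
\]
The function $F$ is linear in $f$, entire in $s$, and holomorphic on $\Rea v>\nu/4$. Multiplication by $J_s$ is an entire family of bounded operators on $\mc B(\mc E_a;V)$. From now on, implied constants are independent of $f$ and $z\in\overline{\mc E}_a$, and locally uniform in $s\in\C$.

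\begin{lemma}\label{lem:normal}
For integers $n>\nu$ and for $\Rea u\ge\nu$ we have
\begin{align}
 \alpha_s(g_pp^n)f(z)&=J_s(z)F(n+\tau),\label{eq:normal}\\
 \|F(u+\tau)\|&\ll|u|^{d_0-1-2\Rea s}e^{-\theta\Ima u}\|f\|.\label{eq:F}
\end{align}
\end{lemma}

\begin{proof}
The map $p^{-n}g_p^{-1}.z=\sigma(n+\tau)$ has derivative $-\kappa\tau'\cdot(n+\tau)^{-2}$. The principal logarithm of this derivative equals $\log(-\kappa\tau')-2\log(n+\tau)$, because both are continuous logarithms of it on the connected set $\overline{\mc E}_a$, and both are real at real points. This gives \eqref{eq:normal}. The bound \eqref{eq:F} follows from \eqref{eq:power}, since $|u|/2\le|u+\tau|\le2|u|$ and since $\Ima\tau$ and $\arg(u+\tau)$ are bounded.
\end{proof}

By the lemma, $\|\alpha_s(g_pp^n)\|\ll n^{d_0-1-2\Rea s}$. Hence
\begin{equation}\label{eq:summable}
 \sum_e\|M_{s,e}\|<\infty\qquad\text{for $\Rea s>d_0/2$.}
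\end{equation}
For these $s$ the operator $M_s$ is bounded, and $\TO_s=M_s\mc R$ is nuclear of order $0$.

\subsection{The Fredholm determinant}

\begin{prop}\label{prop:det}
For $\Rea s>\max\{c+1,d_0/2\}$, with $c$ from Theorem~\ref{thm:conv}, we have $Z_{\Gamma,\chi}(s)=\det(1-\TO_s)$.
\end{prop}

\begin{proof}
By \eqref{eq:summable} and (N2), the trace of $\TO_s^n=\sum M_{s,e_1}\mc R\cdots M_{s,e_n}\mc R$ may be taken term by term. A term vanishes unless $(e_1,\ldots,e_n)$ is a path. If the path is not closed, the term has square zero and hence trace zero.

A closed path at $a$ with label $h$ gives the operator $f\mapsto\psi\cdot\chi(h)(f\circ h^{-1})$ on the summand $\mc B(\mc E_a;V)$, where $\psi$ is the product of the $s$-th powers of the derivatives along the path. By (S2), fact (N4) applies to it. As $h$ is hyperbolic, the fixed point $z_0$ is real and $(h^{-1})'(z_0)=N(h)^{-1}$. All derivatives occurring in $\psi(z_0)$ are therefore positive, and $\psi(z_0)=N(h)^{-s}$. Counting the closed paths by (S1), we obtain
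\[
 \sum_{n\ge1}\frac1n\Tr\TO_s^n=\sum_{[h]\in[\Gamma]_\hyp}\frac1{w(h)}\cdot\frac{w(h)}{m(h)}\cdot\frac{N(h)^{-s}\tr\chi(h)}{1-N(h)^{-1}}.
\]
Both sides converge absolutely by Theorem~\ref{thm:conv}. So the exponential formula in (N1) extends to $|\zeta|\le1$, and at $\zeta=1$ it gives the right-hand side of \eqref{eq:log}.
\end{proof}

\subsection{Continuation of the parabolic series}
We return to the notation of Section~\ref{sec:nuclear}. The following proposition is the central step.

\begin{prop}\label{prop:cont}
The family $\sum_{n>\nu}\alpha_s(g_pp^n)\colon\mc B(\mc D_b;V_{p,\theta})\to\mc B(\mc E_a;V)$ continues from $\Rea s>d_0/2$ to an entire family if $\theta\ne0$. If $\theta=0$, it continues meromorphically to $\C$, with at most simple poles in $\frac12(d_1-\N_0)$ and with residues of rank at most $\dim V_{p,0}$.
\end{prop}

\begin{proof}
By \eqref{eq:normal} it suffices to prove these assertions for the operator that sends $f$ to the function $z\mapsto\sum_{n>\nu}F(n+\tau(z))$.

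Let $\Rea s>d_0/2$ and $T\in\N$. Integrate $F(u+\tau)/(1-e^{2\pi iu})$ clockwise around the rectangle $\nu\le\Rea u\le\nu+T$, $|\Ima u|\le T$. By the residue theorem the result is $\sum_{\nu<n<\nu+T}F(n+\tau)$. On the contour,
\[
 |1-e^{2\pi iu}|\ge\tfrac12\max\{1,e^{-2\pi\Ima u}\}\ge\tfrac12e^{-\theta\Ima u}.
\]
So, by \eqref{eq:F}, the top, right and bottom sides contribute $O(T^{d_0-2\Rea s})$. Letting $T\to\infty$ gives
\begin{equation}\label{eq:lindelof}
 \sum_{n>\nu}F(n+\tau)=i\int_\R\frac{F(\nu+\tau+it)}{1+e^{-2\pi t}}\,dt.
\end{equation}

Suppose that $0<\theta<2\pi$. Then $e^{-\theta t}/(1+e^{-2\pi t})$ decays exponentially as $t\to\pm\infty$. By \eqref{eq:F}, the integral in \eqref{eq:lindelof} converges for all $s\in\C$, uniformly in $z$ and locally uniformly in $s$, and it is $O(\|f\|)$. Hence it defines an entire family of bounded operators.

Suppose now that $\theta=0$. The function $f\circ\sigma$ is holomorphic on $|v|\ge\nu/4$, including at $\infty$. Thus $f(\sigma(v))=\sum_{k\ge0}f_kv^{-k}$ with $f_k\in V_{p,0}$ and $\|f_k\|\le(\nu/4)^k\|f\|$. Termwise integration gives a primitive of $-F$ on $\Rea v>\nu/4$, namely
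\begin{equation}\label{eq:G}
 G(v)\coloneqq\sum_{j=0}^{d_1-1}\sum_{k=0}^\infty\frac{v^{1+j-k-2s}}{2s+k-j-1}\,\frac{Y^jf_k}{j!}.
\end{equation}
For $\Rea s>d_0/2$ it tends to $0$ as $|v|\to\infty$, so
\[
 i\int_0^\infty F(\nu+\tau+it)\,dt=G(\nu+\tau)=G(\nu)-\int_\nu^{\nu+\tau}F(v)\,dv.
\]
Using $(1+e^{-2\pi t})^{-1}=1-(1+e^{2\pi t})^{-1}$ for $t>0$, we can therefore rewrite \eqref{eq:lindelof} as
\[
 \sum_{n>\nu}F(n+\tau)=G(\nu)-\int_\nu^{\nu+\tau}F(v)\,dv-i\int_0^\infty\frac{F(\nu+\tau+it)-F(\nu+\tau-it)}{1+e^{2\pi t}}\,dt.
\]
The first integral runs over a segment in the disc $|v-\nu|\le\nu/2$, and the integrand of the second decays exponentially by \eqref{eq:F}. As before, both define entire families of bounded operators.

It remains to consider $f\mapsto G(\nu)$. Since $\nu^{-k}\|f_k\|\le4^{-k}\|f\|$, the series \eqref{eq:G} shows that this family is meromorphic on $\C$ in operator norm, with at most simple poles at the points $2s=1+j-k\in d_1-\N_0$. Moreover, $G(\nu)$ is a vector in $V_{p,0}$ that does not depend on $z$. So every residue takes its values in the space of constant $V_{p,0}$-valued functions, which has dimension $\dim V_{p,0}$.
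\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}\label{sec:end}
Part \eqref{si} was shown in Section~\ref{sec:nuclear}, and \eqref{siii} is Proposition~\ref{prop:det}. The family $M_s$ is the sum of finitely many entire families $M_{s,e}$ and of the series in Proposition~\ref{prop:cont}, taken over all $a$, $b$, $p$ and $\theta$. Hence it continues meromorphically to $\C$, with at most simple poles in $\frac12(d_1-\N_0)$ and residues of rank at most $r$. Composing with $\mc R$ gives \eqref{sii}.

By (N2), the function $\det(1-M_s\mc R)$ is holomorphic away from these poles, and by \eqref{siii} it continues $Z_{\Gamma,\chi}$. Near a pole $s_0$ write $M_s=(s-s_0)^{-1}Q+H_s$, where $H_s$ is holomorphic and $Q$ has rank at most $r$. By (N2),
\[
 \Delta(u,s)\coloneqq\det(1-H_s\mc R-uQ\mc R)
\]
is holomorphic for $u\in\C$ and $s$ near $s_0$. It is a polynomial in $u$ of degree at most~$r$. Indeed, if $1-H_s\mc R$ is invertible, this follows from
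\[
 \Delta(u,s)=\det(1-H_s\mc R)\,\det\big(1-u(1-H_s\mc R)^{-1}Q\mc R\big).
\]
Otherwise apply the same identity to $(\zeta H_s,\zeta Q)$ for $\zeta\ne1$ close to $1$, and let $\zeta\to1$. The coefficients of the polynomial are holomorphic in $s$. Consequently $\det(1-\TO_s)=\Delta\big((s-s_0)^{-1},s\big)$ has at most a pole of order $r$ at $s_0$. This proves \eqref{siv}, and with it Theorem~\ref{thmB}.\qed

\begin{thebibliography}{99}

\bibitem{Beardon} A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics, vol.~91, Springer, 1983.

\bibitem{Bowditch} B.~H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. \textbf{113} (1993), 245--317.

\bibitem{CZZ} R.~Canary, T.~Zhang, and A.~Zimmer, \emph{Cusped Hitchin representations and Anosov representations of geometrically finite Fuchsian groups}, arXiv:2103.06588.

\bibitem{DP} M.~Doll and A.~Pohl, \emph{The divisor of the twisted Selberg zeta function}, arXiv:2607.14981.

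\bibitem{EKMZ} A.~Eskin, M.~Kontsevich, M.~M\"oller, and A.~Zorich, \emph{Lower bounds for Lyapunov exponents of flat bundles on curves}, Geom. Topol. \textbf{22} (2018), 2299--2338.

\bibitem{FP} K.~Fedosova and A.~Pohl, \emph{Meromorphic continuation of Selberg zeta functions with twists having non-expanding cusp monodromy}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~9; numbering as in arXiv:1709.00760.

\bibitem{Fried} D.~Fried, \emph{The zeta functions of Ruelle and Selberg.~I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 491--517.

\bibitem{Gro55} A.~Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem{Gro56} A.~Grothendieck, \emph{La th\'eorie de Fredholm}, Bull. Soc. Math. France \textbf{84} (1956), 319--384.

\bibitem{Lindelof} E.~Lindel\"of, \emph{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions}, Gauthier-Villars, Paris, 1905.

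\bibitem{Mayer} D.~Mayer, \emph{On the thermodynamic formalism for the Gauss map}, Comm. Math. Phys. \textbf{130} (1990), 311--333.

\bibitem{Milnor} J.~Milnor, \emph{A note on curvature and fundamental group}, J. Differential Geometry \textbf{2} (1968), 1--7.

\bibitem{Pohl_rep} A.~Pohl, \emph{Symbolic dynamics, automorphic functions, and Selberg zeta functions with unitary representations}, Contemp. Math., vol.~669, Amer. Math. Soc., 2016, pp.~205--236.

\bibitem{Pohl_survey} A.~Pohl, \emph{Some aspects of the spectral theory with twisting representations}, arXiv:2607.22164.

\bibitem{PW} A.~Pohl and P.~Wabnitz, \emph{Selberg zeta functions, cuspidal accelerations, and existence of strict transfer operator approaches}, arXiv:2209.05927.

\bibitem{Ruelle} D.~Ruelle, \emph{Zeta-functions for expanding maps and Anosov flows}, Invent. Math. \textbf{34} (1976), 231--242.

\bibitem{VW} P.~Vytnova and C.~Wormell, \emph{Hausdorff dimension of the Apollonian gasket}, arXiv:2406.04922.

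\bibitem{Wormell} C.~Wormell, \emph{Efficient computation of statistical properties of intermittent dynamics}, arXiv:2106.01498.

\bibitem{ZZ} F.~Zhu and A.~Zimmer, \emph{Relatively Anosov representations via flows I: theory}, arXiv:2207.14737.

\end{thebibliography}

\end{document}
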